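\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spmatrix}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Characteristic quotients of $F_2$]{Three-dimensional linear and unitary groups as characteristic quotients of $F_2$: an elementary proof}
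\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lubotzky and Tiep determined which of the groups $\PSL_3(\bF_q)$ and $\PSU_3(\bF_q)$ are quotients of the free group $F_2$ by a characteristic subgroup. Their proof uses the lists of maximal subgroups of these groups, Zsigmondy's theorem, and computer calculations for ten small groups. We give a short proof of the full theorem, including the six negative cases, which needs none of these. Surjectivity of the Burau specializations is obtained by producing a single unipotent element, through a rank one calculation in the linear case and the pigeonhole principle in the unitary case. The negative cases are settled together, by showing that the square of a Nielsen move would have to act as a pseudoreflection.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ denote the free group of rank $n$. A group $G$ is a \emph{characteristic quotient} of $F_n$ if there is a surjection $F_n\to G$ whose kernel is preserved by $\Aut(F_n)$. For $n\ge3$, Wiegold's conjecture predicts that $\Aut(F_n)$ is transitive on the normal subgroups with a given finite simple quotient. A weak form of it, proposed by Lubotzky \cite{Lub11}, predicts that no finite simple group is a characteristic quotient of $F_n$. Chen, Lubotzky and Tiep discovered that rank $2$ behaves differently.

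\begin{thm}[Chen--Lubotzky--Tiep \cite{CLT25}]\label{thm_CLT}
Let $q$ be a prime power. The group $\PSL_3(\bF_q)$ is a characteristic quotient of $F_2$ if $q\ge7$, and is not one if $q=2,3,4,5$. The group $\PSU_3(\bF_q)$ is a characteristic quotient of $F_2$ if $q\ge4$, and is not one if $q=2,3$.
\end{thm}

Their quotients come from the Burau representation of the braid group $B_4$, which contains $F_2$ as a normal subgroup \cite{DFG82}. They prove surjectivity by excluding the maximal subgroups of $\SL_3(\bF_q)$ and $\SU_3(\bF_q)$ class by class. Four positive cases and all six negative cases are checked in GAP.

The purpose of this note is to give a direct proof, by hand. Write $\SL_3^\eps$ for $\SL_3$ if $\eps=1$ and for $\SU_3$ if $\eps=-1$, and similarly for the related groups. Theorem \ref{thm_CLT} is the equivalence of (a) and (c) below.

\begin{thm}[see \S\ref{section_surjective} and \S\ref{section_small}]\label{thm_main}
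For a prime power $q$ and $\eps=\pm1$, the following are equivalent.
\begin{enumerate}
\item $q-\eps\ge5$.
\item $\SL_3^\eps(\bF_q)$ is a characteristic quotient of $F_2$.
\item $\PSL_3^\eps(\bF_q)$ is a characteristic quotient of $F_2$.
\end{enumerate}
\end{thm}

The implication (b)$\Rightarrow$(c) holds because the center of a group is characteristic. For (a)$\Rightarrow$(b) we keep the representation and the choice of parameter of \cite{CLT25}, but study the image of all of $B_4$ rather than that of $F_2$. Modulo scalars, two of the braid generators already generate the full diagonal torus, and this makes it easy to find unipotent elements. For (c)$\Rightarrow$(a) we show that, in a small example, the image of a free generator would have order dividing $q-\eps$. Orders at most $3$ force the group to be nilpotent, and order $4$ forces it to be reducible. This explains the bound in (a).

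Several earlier works are close to parts of the argument. Brunat and Marin \cite{BM14} determined the images of braid groups in finite Temperley--Lieb algebras, and hence in Burau representations, under restrictions on the order of the parameter; see also \cite{BMM14}. Borevich \cite{Bor76} described all overgroups of the diagonal group in $\GL_n$ over a field with at least seven elements, and Seitz \cite{Sei83} studied overgroups of maximal tori in finite groups of Lie type. Our \S\ref{ss_linear} is a small instance of Borevich's situation. Writing the braid generators in terms of projections follows Jones \cite{Jon87}, and the unitarity of the Burau representation is due to Squier \cite{Squ84}. Hanany \cite[\S3]{Han25} uses the involution $\sigma_i\mapsto\sigma_i^{-1}$ to pass from $B_4$ to all of $\Aut(F_2)$, as we do, in his construction of alternating and high rank characteristic quotients. Finally, \S\ref{section_small} is related to Formanek's characterization of Burau representations by pseudoreflections \cite{For96}, and to the description by Bou-Rabee and Hooper \cite{BH20} of the quotients of $F_2$ in which primitive elements have order at most $4$. None of these results is assumed here. We use only the textbook facts listed in \S\ref{ss_background}.

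\subsection*{Organization of the paper}
In \S\ref{section_burau} we write down a representation of $F_2$ and check that its kernel is characteristic. In \S\ref{section_surjective} we compute its image, proving (a)$\Rightarrow$(b). In \S\ref{section_small}, which is independent of this construction, we prove (c)$\Rightarrow$(a).

\section{The Burau matrices and their invariance}\label{section_burau}

\subsection{Notation and standard facts}\label{ss_background}

Let $x,y$ be free generators of $F_2$, and let $q=p^k$ with $p$ prime. Put $K=\bF_q$ if $\eps=1$ and $K=\bF_{q^2}$ if $\eps=-1$. Let $V=K^3$ be the space of column vectors, with standard basis $e_1,e_2,e_3$. If $\eps=-1$, then $V$ carries a nondegenerate Hermitian form relative to $\bar s=s^q$, and $\GL_3^\eps(\bF_q)$ is its isometry group. All such forms are isometric. In both cases the scalars in $\GL_3^\eps(\bF_q)$ form the cyclic group
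$$\mu:=\{s\in K^\times\mid s^{q-\eps}=1\}$$
of order $q-\eps$. Lines and planes are subspaces of dimension $1$ and $2$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F_nielsen} (Nielsen \cite[Corollary N4]{MKS04}.) The action on the abelianization identifies $\Aut(F_2)/\Inn(F_2)$ with $\GL_2(\bZ)$.

\item\label{F_simple} (\cite{Tay92,Wil09}.) The group $\SL_3^\eps(\bF_q)$ is irreducible on $V$, and its center is $\{\omega\in\mu\mid\omega^3=1\}$. If $(q,\eps)\ne(2,-1)$, it is perfect and all its proper normal subgroups are central. The group $\PSU_3(\bF_2)$ is the subgroup $\bF_3^2\rtimes Q_8$ of $\PGU_3(\bF_2)\cong\bF_3^2\rtimes\SL_2(\bF_3)$. In particular, $\PSL_3^\eps(\bF_q)$ is never nilpotent.

\item\label{F_unitary} (\cite[Chapter 10]{Tay92}.) Let $\eps=-1$. There are $q^3+1$ isotropic lines in $V$, and $q+1$ in each nondegenerate plane. For an isotropic line $L=\langle z\rangle$, let $U_L$ be the group of isometries acting trivially on $L$, $L^\perp/L$ and $V/L^\perp$. It is transitive on the other isotropic lines. For $v\in L^\perp\setminus L$, the rule $gv=v+\chi(g)z$ defines a surjective homomorphism $\chi:U_L\to(K,+)$, whose kernel is central and equal to $[U_L,U_L]$.

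\item\label{F_aut} (Steinberg \cite{Ste60}; see \cite[Chapter 3]{Wil09}.) If $G=\PSL_3^\eps(\bF_q)$ is simple, then $\PGL_3^\eps(\bF_q)$ is normal in $\Aut(G)$. The quotient is $\bZ/k\times\bZ/2$ if $\eps=1$, and $\bZ/2k$ if $\eps=-1$.
\end{enumerate}

\subsection{The representation}

From here to the end of \S\ref{section_surjective}, assume that $q-\eps\ge5$. Choose a generator $\lambda$ of $\mu$, and put
$$c:=\lambda+\lambda^{-1}\in\bF_q,\qquad \kappa:=2-c=-\lambda^{-1}(\lambda-1)^2.$$
Since $\lambda^4\ne1$, we have $c\ne0$ and $\kappa\ne0$. Define
$$J:=\diag(1,-c,1),\qquad u:=(1,1,1)^t,\qquad f:=\kappa^{-1}u^tJ=\kappa^{-1}(1,-c,1).$$
Then $fu=1$, so the matrices
$$P_1:=\diag(1,0,0),\qquad P_2:=uf,\qquad P_3:=\diag(0,0,1)$$
are idempotents of rank one. Set
$$S_i:=1+(\lambda-1)P_i,\qquad X:=S_1S_3^{-1}=\diag(\lambda,1,\lambda^{-1}),\qquad Y:=S_2XS_2^{-1}.$$
Note that $S_i^m=1+(\lambda^m-1)P_i$ for all $m\in\bZ$. The $S_i$ are the Burau matrices of $B_4$ at the parameter $-\lambda$, in a convenient basis.

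Each $P_i$ has entries in $\bF_q$, and $JP_i$ is symmetric. Hence $S_i^tJ=JS_i$, and so the automorphism
$$\theta(g):=J^{-1}(g^t)^{-1}J$$
of $\GL_3(K)$ sends each $S_i$ to $S_i^{-1}$. If $\eps=-1$, we give $V$ the Hermitian form $v^tJ\bar w$. In this case $\bar S_i=S_i^{-1}$, so $S_i^tJ\bar S_i=J$ and $S_i$ is unitary. For either sign we obtain a homomorphism
$$\varphi:F_2\longrightarrow\SL_3^\eps(\bF_q),\qquad (x,y)\mapsto(X,Y).$$

\subsection{Invariance under $\Aut(F_2)$}

\begin{prop}\label{prop_invariant}
The kernel of $\varphi$ is characteristic, and its image is normalized by $S_1,S_2,S_3$.
\end{prop}

\begin{proof}
Clearly $S_1$ and $S_3$ commute. If $|i-j|=1$, then $P_iP_j$ has trace $\kappa^{-1}$, so $P_iP_jP_i=\kappa^{-1}P_i$. With $\nu=\lambda-1$ we have $\nu^2\kappa^{-1}=-\lambda$, and therefore
$$S_iS_jS_i-S_jS_iS_j=\nu(1+\nu+\nu^2\kappa^{-1})(P_i-P_j)=0.$$
Thus the $S_i$ satisfy the braid relations.

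Let $\gamma_i$ be conjugation by $S_i$. We recover the formulas of \cite{DFG82} as follows. By definition $\gamma_1(X)=X$ and $\gamma_2(X)=Y$, and
$$\gamma_1(Y)=S_2S_1(S_2S_3^{-1}S_2^{-1})S_1^{-1}=S_2S_1(S_3^{-1}S_2^{-1}S_3)S_1^{-1}=YX^{-1}.$$
Applying $\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2$ to $X$ gives $YX^{-1}=\gamma_2(Y)Y^{-1}$, so $\gamma_2(Y)=YX^{-1}Y$. It follows that $\gamma_2(XY^{-1}X)=X$, whence $\theta(Y)=\gamma_2^{-1}(X^{-1})=X^{-1}YX^{-1}$. So $\gamma_1,\gamma_2,\theta$ correspond under $\varphi$ to the following automorphisms of $F_2$:
$$(x,y)\mapsto(x,\,yx^{-1}),\qquad (x,y)\mapsto(y,\,yx^{-1}y),\qquad (x,y)\mapsto(x^{-1},\,x^{-1}yx^{-1}).$$
All three therefore preserve $\ker\varphi$. On $\bZ^2$ the first two act by $M_1=\spmatrix{1}{-1}{0}{1}$ and $M_2=\spmatrix{0}{-1}{1}{2}$. These generate $\SL_2(\bZ)$, because $M_2M_1^2=\spmatrix{0}{-1}{1}{0}$. The third has determinant $-1$. By \ref{F_nielsen}, $\ker\varphi$ is characteristic.

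The formulas also show that $S_1$ and $S_2$ normalize $\langle X,Y\rangle$, and hence so does $S_3=X^{-1}S_1$.
\end{proof}

\section{Surjectivity for $q-\eps\ge5$}\label{section_surjective}

Let $\Gamma$ be the group generated by $S_1,S_2,S_3$ and the scalar $\lambda$. Since $S_1=\diag(\lambda,1,1)$ and $S_3=\diag(1,1,\lambda)$, it contains the group $T$ of all diagonal matrices with entries in $\mu$.

\begin{prop}\label{prop_large}
The group $\Gamma$ contains $\SL_3^\eps(\bF_q)$.
\end{prop}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{thm_main}]
By Propositions \ref{prop_invariant} and \ref{prop_large}, $\varphi(F_2)$ is a normal subgroup of $\SL_3^\eps(\bF_q)$. It contains the nonscalar matrix $X$, so it is the whole group by \ref{F_simple}. The kernel of $\varphi$ is characteristic by Proposition \ref{prop_invariant}.
\end{proof}

We now prove Proposition \ref{prop_large}. In both cases we find a conjugate of one generator which differs from a conjugate of another by a nontrivial unipotent element.

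\subsection{The linear case}\label{ss_linear}

Here $q\ge7$ and $\mu=\bF_q^\times$. Let $W$ be the set of row vectors $\psi$ such that $\psi u=0$ and $1+u\psi\in\Gamma$. This set is closed under addition. Conjugation by $S_2$ multiplies $\psi$ by $\lambda$, so $W$ is an $\bF_q$-subspace. The permutation matrix exchanging $e_1$ and $e_3$ exchanges $S_1$ and $S_3$, and fixes $S_2$ and $u$. Hence $W$ is stable under exchanging the first and last coordinates.

Since $q>5$, we can choose $\beta\in\bF_q\setminus\{0,1,1-\kappa,\lambda,\lambda^{-1}\}$. The matrix $g:=1+(\beta-1)P_2$ is a power of $S_2$, and
$$ge_1=e_1+\kappa^{-1}(\beta-1)u,\qquad e_1^tg^{-1}=e_1^t+(\beta^{-1}-1)f.$$
No coordinate of $ge_1$ is zero, so $dge_1=u$ for some $d\in T$. Thus
$$(dg)P_1(dg)^{-1}=uf'$$
for a row vector $f'$ with $f'u=1$. Multiplying out, we find that $\Gamma$ contains
$$(dg)S_1(dg)^{-1}S_2^{-1}=\big(1+(\lambda-1)uf'\big)\big(1+(\lambda^{-1}-1)uf\big)=1+(\lambda-1)u(f'-f).$$
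Therefore $f'-f\in W$.

The coordinates of $f'$ are the diagonal entries of $uf'$. Since $d$ is diagonal, they are also the diagonal entries of $gP_1g^{-1}=(ge_1)(e_1^tg^{-1})$. Hence
$$f'_j=\tau f_j\quad(j=2,3),\qquad\text{where }\tau=\kappa^{-1}(2-\beta-\beta^{-1}).$$
Here $\tau\ne1$, because $\beta\ne\lambda^{\pm1}$. The coordinates of $f'-f$ sum to zero, so $f'-f$ is a nonzero multiple of $(c-1,-c,1)$. By symmetry $W$ also contains $(1,-c,c-1)$. These two vectors are independent since $c\ne0,2$, so $\dim W=2$.

Thus $\Gamma$ contains every transvection in the direction $u$. By conjugation, the same holds for the directions $S_1u$ and $S_3u$. These three vectors form a basis of $V$, relative to which $\Gamma$ contains all elementary matrices. Hence $\Gamma\supset\SL_3(\bF_q)$.\qed

\subsection{The unitary case}

The vector $u$ is nonisotropic, and $S_2$ multiplies $u$ by $\lambda$ and fixes $u^\perp$ pointwise. So for each $v$ in the orbit $Tu$, the group $\Gamma$ contains the element $S_v$ which multiplies $v$ by $\lambda$ and fixes $v^\perp$ pointwise.

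The vectors in $Tu$ span $(q+1)^2$ distinct lines. Each of these is orthogonal to $q+1$ isotropic lines, and there are only $q^3+1<(q+1)^3$ isotropic lines in all. Therefore some isotropic line $L$ is orthogonal to two independent vectors $v,v'\in Tu$. Both lie in $L^\perp\setminus L$, so after rescaling $v'$ we have $v'=v+z$, where $z$ spans $L$.

Both $S_v$ and $S_{v'}$ act trivially on $L$ and $V/L^\perp$, and by $\lambda$ on $L^\perp/L$. Hence $g:=S_{v'}S_v^{-1}$ lies in $H:=\Gamma\cap U_L$, and
$$gv=\lambda^{-1}S_{v'}(v'-z)=\lambda^{-1}(\lambda v'-z)=v+(1-\lambda^{-1})z.$$
In the notation of \ref{F_unitary}, this shows that $\chi(H)\ne0$. Also $\chi(S_v^{-1}hS_v)=\lambda\chi(h)$ for $h\in H$, so $\chi(H)$ is a module over the field $\bF_p[\lambda]$. This field has more than $q$ elements, so it is $K$, and $\chi(H)=K$. As $\ker\chi$ is central, we get $\ker\chi=[U_L,U_L]=[H,H]\subset H$. Thus $H=U_L$.

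The eigenvalues of $X$ are distinct, so $X$ preserves only the coordinate axes, and these are nonisotropic. Hence $XL\ne L$, and \ref{F_unitary} shows that $\Gamma$ is transitive on isotropic lines. Therefore $\Gamma$ contains $U_{L'}$ for every isotropic line $L'$. These groups generate a noncentral normal subgroup of $\SU_3(\bF_q)$, which is the whole group by \ref{F_simple}.\qed

\section{The groups with $q-\eps\le4$ are not characteristic quotients}\label{section_small}

We begin with two lemmas. The first uses the classical argument for groups of exponent $3$.

\begin{lemma}\label{lemma_order}
Let $F_2\to G$ be a surjection with characteristic kernel onto a finite nonnilpotent group, and let $a,b$ be the images of $x,y$. Then $a$ does not commute with $bab^{-1}$, and $a,b$ have the same order $n\ge4$.
\end{lemma}

\begin{proof}
Every automorphism of $F_2$ induces one of $G$. Suppose that $a$ commutes with $bab^{-1}$, and hence with $[a,b]$. Exchanging $a$ and $b$, we see that $b$ commutes with $[b,a]=[a,b]^{-1}$. Then $[a,b]$ is central and $G$ is nilpotent, a contradiction.

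The elements $a,b,ab,a^{-1}b$ are images of free generators of $F_2$, so they have a common order $n$. If $n\le2$, then $G$ is abelian. Suppose that $n=3$, and put $a_i=b^iab^{-i}$. The relations $b^3=(ab)^3=(a^{-1}b)^3=1$ give $a_0a_1a_2=1=a_2a_1a_0$. Then $a_0a_1=a_1a_0$, which was just excluded.
\end{proof}

\begin{lemma}\label{lemma_square}
If $q-\eps\le4$, then the square of any automorphism of $G=\PSL_3^\eps(\bF_q)$ is conjugation by an element of $\GL_3^\eps(\bF_q)$.
\end{lemma}

\begin{proof}
If $G$ is simple, then $k\le2$ when $\eps=1$ and $k=1$ when $\eps=-1$. So the quotient in \ref{F_aut} has exponent $2$.

Otherwise $G=\bF_3^2\rtimes Q_8$ has nine Sylow $2$-subgroups. An automorphism preserving one of them is determined by its action on $\bF_3^2$, since $Q_8$ acts faithfully there. Hence $|\Aut(G)|\le9\cdot|\GL_2(\bF_3)|=432$. By the description in \ref{F_simple}, $\PGU_3(\bF_2)$ has order $216$ and acts faithfully on $G$. Its index in $\Aut(G)$ is therefore at most $2$.
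\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{thm_main}]
Suppose that $q-\eps\le4$ and that $G=\PSL_3^\eps(\bF_q)$ is a characteristic quotient of $F_2$. Let $a,b,n$ be as in Lemma \ref{lemma_order}, and lift $a,b$ to $A,B\in\SL_3^\eps(\bF_q)$. By \ref{F_simple},
\begin{equation}\label{eq_irred}
\text{no line or plane of $V$ is invariant under both $A$ and $B$.}
\end{equation}

\smallskip
\emph{Step 1: a pseudoreflection.} Apply Lemma \ref{lemma_square} to the automorphism $(a,b)\mapsto(a,ba)$. We obtain $R\in\GL_3^\eps(\bF_q)$ and cube roots of unity $\omega,\omega'$ with
$$RAR^{-1}=\omega A,\qquad RBR^{-1}=\omega'BA^2.$$
If $\omega\ne1$, then $A$ has three distinct eigenvalues with the same cube, so $A^3$ is scalar. This contradicts $n\ge4$, so $\omega=1$. It follows that the matrices
$$A,\qquad R,\qquad R':=B^{-1}RB=\omega'A^2R$$
commute pairwise. In particular, the centralizer of $R$ contains $A$ and $BAB^{-1}$, so it is not commutative by Lemma \ref{lemma_order}. Hence $R$ has an eigenspace of dimension at least $2$ over $\overline K$. Its eigenvalue $\zeta$ is the only repeated eigenvalue of $R$. The multiset of eigenvalues of any element of $\GL_3^\eps(\bF_q)$ is stable under $s\mapsto s^{\eps q}$, so $\zeta\in\mu$. We may therefore replace $R$ by $\zeta^{-1}R$. Since $a^2\ne1$, the matrix $R$ is not scalar. Thus
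$$R=1+v\psi,\qquad R'=1+v'\psi',\qquad v'=B^{-1}v,\quad\psi'=\psi B,$$
for a nonzero column $v$ and a nonzero row $\psi$ over $K$.

\smallskip
\emph{Step 2: $n$ divides $q-\eps$.} As $A$ commutes with $R$ and $R'$, it preserves $\langle v\rangle$, $\langle v'\rangle$, $\ker\psi$ and $\ker\psi'$. By \eqref{eq_irred}, $v$ and $v'$ are independent. The relation $RR'=R'R$ reads $(\psi v')\,v\psi'=(\psi'v)\,v'\psi$, so
$$\psi v'=0,\qquad\psi'v=0.$$
That is, $\ker\psi$ contains $B^{-1}v$ and $Bv$. If it also contained $v$, it would equal both $\langle B^{-1}v,v\rangle$ and $\langle v,Bv\rangle$, contradicting \eqref{eq_irred}. Hence $\psi'v'=\psi v\ne0$.

Let $w$ span the line $\ker\psi\cap\ker\psi'$. Then $v,v',w$ is a basis of eigenvectors of $A$, and $\ker\psi=\langle v',w\rangle$. The eigenvalues of $A$ on $v$ and $v'$ lie in $\mu$. This is clear if $\eps=1$. If $\eps=-1$, then $\ker\psi=\ker(R-1)=\im(R-1)^\perp=v^\perp$, so $v$ and $v'=B^{-1}v$ are nonisotropic, and the claim follows since $A$ is an isometry. As $\det A=1$, the third eigenvalue lies in $\mu$ too. Therefore $A^{q-\eps}=1$.

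\smallskip
\emph{Step 3: the case $n=4$.} Since $n\ge4$, we now have $n=q-\eps=4$. The center of $\SL_3^\eps(\bF_q)$ is then trivial, so $B^4=1$. We have $Bv'=v$, and $B$ maps $v,w\in\ker\psi'$ into $\ker\psi$. So in the basis $v,v',w$,
$$B=\begin{bmatrix}0&1&0\\ \alpha&0&\beta\\ \gamma&0&\delta\end{bmatrix},\qquad \det(t-B)=(t^2-\alpha)(t-\delta)-\beta\gamma,$$
for some $\alpha,\beta,\gamma,\delta\in K$. By \eqref{eq_irred}, $B$ preserves neither $\langle w\rangle$ nor $\langle v,v'\rangle$, so $\beta\gamma\ne0$. In particular $v',Bv',B^2v'$ is a basis. The characteristic polynomial of $B$ thus equals its minimal polynomial, and divides $t^4-1$. The only monic cubic divisor of $t^4-1$ with constant term $-\det B=-1$ is $(t^2+1)(t-1)$. Comparing coefficients gives $\delta=1$, $\alpha=-1$ and $\beta\gamma=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm_main}, and hence of Theorem \ref{thm_CLT}.

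\begin{thebibliography}{BMM14}

\bibitem[Bor76]{Bor76} Z. I. Borevich, \emph{A description of the subgroups of the complete linear group that contain the group of diagonal matrices}, Zap. Nauchn. Sem. LOMI \textbf{64} (1976), 12--29; English transl., J. Soviet Math. \textbf{17} (1981), 1718--1730.

\bibitem[BH20]{BH20} K. Bou-Rabee and W. P. Hooper, \emph{The extrinsic primitive torsion problem}, Algebr. Geom. Topol. \textbf{20} (2020); arXiv:1708.02093.

\bibitem[BMM14]{BMM14} O. Brunat, K. Magaard and I. Marin, \emph{Image of the braid groups inside the finite Iwahori--Hecke algebras}, arXiv:1401.0913.

\bibitem[BM14]{BM14} O. Brunat and I. Marin, \emph{Image of the braid groups inside the finite Temperley--Lieb algebras}, Math. Z. \textbf{277} (2014); arXiv:1203.5210.

\bibitem[CLT25]{CLT25} W. Y. Chen, A. Lubotzky and P. H. Tiep, \emph{Finite simple characteristic quotients of the free group of rank 2}, Comment. Math. Helv. (2025), doi:10.4171/CMH/600; arXiv:2308.14302.

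\bibitem[DFG82]{DFG82} J. L. Dyer, E. Formanek and E. K. Grossman, \emph{On the linearity of automorphism groups of free groups}, Arch. Math. (Basel) \textbf{38} (1982), 404--409.

\bibitem[For96]{For96} E. Formanek, \emph{Braid group representations of low degree}, Proc. London Math. Soc. (3) \textbf{73} (1996), 279--322.

\bibitem[Han25]{Han25} L. Hanany, \emph{The Yang--Baxter equation and characteristic finite simple quotients of the free group of rank 2}, arXiv:2510.03210.

\bibitem[Jon87]{Jon87} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. (2) \textbf{126} (1987), 335--388.

\bibitem[Lub11]{Lub11} A. Lubotzky, \emph{Dynamics of $\Aut(F_n)$ actions on group presentations and representations}, in Geometry, Rigidity, and Group Actions, Univ. Chicago Press, 2011, 609--643.

\bibitem[MKS04]{MKS04} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial Group Theory}, 2nd ed., Dover, 2004.

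\bibitem[Sei83]{Sei83} G. M. Seitz, \emph{The root subgroups for maximal tori in finite groups of Lie type}, Pacific J. Math. \textbf{106} (1983), 153--244.

\bibitem[Squ84]{Squ84} C. C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. \textbf{90} (1984), 199--202.

\bibitem[Ste60]{Ste60} R. Steinberg, \emph{Automorphisms of finite linear groups}, Canad. J. Math. \textbf{12} (1960), 606--615.

\bibitem[Tay92]{Tay92} D. E. Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, 1992.

\bibitem[Wil09]{Wil09} R. A. Wilson, \emph{The Finite Simple Groups}, Graduate Texts in Mathematics 251, Springer, 2009.

\end{thebibliography}

\end{document}
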